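\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}\newcommand{\BB}{\mathcal B}\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}\newcommand{\LL}{\mathcal L}\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}\newcommand{\G}{\mathbb G}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\bT}{\mathbb T}
\newcommand{\ot}{\otimes}\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\id}{id}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
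\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}

\title[Composition of Lagrangian-invariant functors]{Composition of Lagrangian-invariant functors without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Polishchuk attached Fourier--Mukai functors, called LI-functors, to Lagrangian correspondences between abelian varieties of the form $A\times\hat A$, and computed their composition under a transversality assumption. We compute the composition of two arbitrary such functors, in any characteristic. It is either zero or a direct sum of copies of the functor of one generalized Lagrangian correspondence, with binomial multiplicities and explicit shifts. It splits into shifted LI-functors exactly when a certain group scheme is reduced, hence always in characteristic zero. We also prove that the complexes invariant under a generalized Lagrangian form a category equivalent to that of graded vector spaces. Finally, we decide for every abelian variety whether the central extension by $\Q^*$ arising from LI-endofunctors splits.
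\end{abstract}
\maketitle

\section*{Introduction}

For an abelian variety $A$, the variety $X_A=A\times\hat A$ acts projectively on the derived category $D^b(A)$ and behaves like a symplectic vector space. Polishchuk \cite{P1} used this action to extend Mukai's theory of semihomogeneous bundles \cite{Mu1}. To a Lagrangian subvariety $L\subset X_A$, equipped with a suitable line bundle $\alpha$, he attached an invariant sheaf $S_{L,\alpha}$ on $A$. Lagrangian correspondences in $X_A\times X_B$ then give kernels of functors $D^b(A)\to D^b(B)$, the {\it LI-functors}. These include the pull-backs and push-forwards under homomorphisms and, up to shift, all equivalences. The construction also applies to {\it generalized} Lagrangians, which may be disconnected or nonreduced and may map to $X_A$ with a finite kernel.

Let $(L,\alpha)$ be a generalized Lagrangian correspondence from $X_A$ to $X_B$, and $(M,\beta)$ one from $X_B$ to $X_C$. The main theorem of \cite{P1} (Thm.\ 3.2.11 there) assumes that the map $L\times M\to X_B$ is surjective. It says that the convolution of the two kernels is then a shift of the kernel attached to $Z=L\times_{X_B}M$. This transversality assumption fails already for the cohomology of $\OO_A$, and for the push-forward along a closed embedding followed by the pull-back.

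Our main result removes the assumption, in every characteristic (see Theorem \ref{main-thm}). Let $E$ be the largest abelian subvariety in the kernel of $Z\to X_A\times X_C$, let $e=\dim E$, and let $\gamma=(\alpha\boxtimes\beta)|_Z$. If $\gamma|_E$ is nontrivial, the convolution vanishes. Otherwise $(Z,\gamma)$ descends to a generalized Lagrangian correspondence $(Z/E,\ov\gamma)$, and
$$S_{L,\alpha}\circ_B S_{M,\beta}\simeq\bigoplus_{i=0}^e S_{Z/E,\ov\gamma}^{\oplus\binom ei}[\lambda-i].$$
In particular, the convolution is always the direct sum of its shifted cohomology sheaves. The transversal case is the case $e=0$. We give a closed formula of Maslov type for $\lambda$, valid for all $L$ and $M$. In \cite{P1} such a formula is given when all three kernels are vector bundles.

We also find the indecomposable summands of the sheaf attached to a generalized Lagrangian (see Theorem \ref{KS-thm}). In characteristic $p$ the result of \cite[Prop.\ 2.4.7]{P1} gives in general only its composition factors. It follows that a nonzero composition is a direct sum of shifted LI-functors if and only if the image of $Z$ in $X_A\times X_C$ is reduced (see Corollary \ref{split-cor}). Thus, finite direct sums of shifted LI-functors are closed under composition in characteristic zero, and in no positive characteristic. The main theorem also gives the dimensions of all $\Ext$-groups between two invariant sheaves, and it extends to twisted kernels.

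Two further results of \cite{P1} can be brought to a final form. By \cite[Thm.\ 2.4.5]{P1}, under a technical condition $(\star)$, an invariant complex is an iterated extension of shifts of one sheaf. We show, without $(\star)$, that the category of invariant complexes is equivalent to that of graded vector spaces (see Theorem \ref{inv-thm} and Corollary \ref{inv-cor}). Next, LI-endofunctors give rise to a central extension by $\Q^*$ of the group $U(X_A,\Q)$ of symplectic self-isogenies. It was shown in \cite[Prop.\ 3.3.6]{P1} to be nontrivial for some elliptic curves with complex multiplication. We give a necessary and sufficient condition for arbitrary $A$ (see Theorem \ref{ext-thm}).

For the cohomology of a degenerate line bundle our formula is Kempf's theorem \cite{Ke}. Index theorems for semihomogeneous bundles can be found in \cite{Gu,Gr}, and images of homogeneous bundles under isogenies are studied in \cite{Br}. The sequel \cite{P2} and the papers \cite{dJO,La,Li} develop the theory in the direction of stability, point objects and twisted equivalences. As far as we know, the theorem of \cite{P1} has remained the most general result on compositions.

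Our method starts from a construction of Orlov \cite[Sec.\ 2]{Or}. He identified $D^b(A\times A)$ with $D^b(X_A)$ by an analog of the Weyl transform. For the kernel $K$ of an equivalence he showed that the object $K^\vee\boxtimes K$, suitably shifted, becomes a line bundle on a graph. We prove that for every generalized Lagrangian pair $(j:Z\to X_A,\beta)$ the object $S_{Z,\beta}^\vee\boxtimes S_{Z,\beta}$ becomes $j_*\beta$. This turns convolution into a derived intersection of group schemes, which can be computed directly. The Krull--Schmidt theorem then recovers $K$ from $K^\vee\boxtimes K$ up to a shift. We do not use the composition theorem of \cite{P1}.

Section \ref{prelim-sec} recalls the definitions and proves some lemmas on group schemes. Section \ref{inv-sec} treats a single generalized Lagrangian. Section \ref{comp-sec} contains the composition theorem and its applications.

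\medskip
\noindent{\it Notation and conventions}. The ground field $k$ is algebraically closed, of any characteristic. All group schemes denoted by Latin or Greek capitals, other than $\G_m$, are commutative and proper over $k$. Kernels and images are scheme-theoretic. We write $Z_0$ for the largest abelian subvariety of $Z$, and set $\pi_0(Z)=Z/Z_0$. For a finite group scheme $\Gamma$, its order is $|\Gamma|$ and its Cartier dual is $\Gamma^*$. The smooth map $Z\to\pi_0(Z)$ has a section, so $Z\simeq Z_0\times\pi_0(Z)$ as a $Z_0$-scheme.

Functors are derived, and $F^\vee=R\underline{\Hom}(F,\OO)$. We write $F_x$ for the pull-back of $F$ along a point $x$ with values in any scheme, and $\int_x$ for the push-forward along the variable $x$. We set $\Lambda(\LL)_{x,x'}=\LL_{x+x'}\ot\LL_x^{-1}\ot\LL_{x'}^{-1}$. The Poincar\'e bundle is $\PP$. The functor with kernel $K$ is $\Phi_K$, and $(K\circ_BK')_{u,w}=\int_{v\in B}K_{u,v}\ot K'_{v,w}$. We identify $D^b(k)$ with finite-dimensional graded vector spaces and put
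$$V_e=\bigoplus_{i=0}^e k^{\oplus\binom ei}[-i].$$
Thus $H^*(E,\OO)\simeq V_e$ for an abelian variety $E$ of dimension $e$.

\section{Preliminaries}\label{prelim-sec}

\subsection{Lagrangian pairs}

We follow \cite[Sec.\ 2]{P1}. An {\it ess-abelian variety} is an abelian variety $X$ with a biextension $\BB$ of $X\times X$ such that $\EE_{x,x'}=\BB_{x,x'}\ot\BB_{x',x}^{-1}$ identifies $X$ with $\hat X$. For $X_A$ one takes $\BB_{(a,\xi),(a',\xi')}=\PP_{a,\xi'}$. The functors $T_{(a,\xi)}F=\PP_\xi\ot t_a^*F$ on $D^b(A)$ satisfy $T_xT_{x'}\simeq\BB_{x,x'}\ot T_{x+x'}$.

Consider a homomorphism $j:Z\to X$ and a line bundle $\beta$ on $Z$, with an isomorphism $\Lambda(\beta)\simeq(j\times j)^*\BB$ inducing a cube structure on $\beta$. The symmetry of $\Lambda(\beta)$ trivializes the biextension $(j\times j)^*\EE$. Let $Z^\perp$ be the fppf sheaf of pairs $(x,s)$, where $x\in X$ and $s$ is a splitting of the extension $\EE_{x,j(\cdot)}$ of $Z$ by $\G_m$. The trivialization gives a homomorphism $Z\to Z^\perp$. Commutative extensions of a finite group scheme by $\G_m$ split locally, so there is an exact sequence
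\begin{equation}\label{perp-eq}
0\to\pi_0(Z)^*\to Z^\perp\to X\to\widehat{Z_0}.
\end{equation}
The pair $(Z,\beta)$ is {\it generalized Lagrangian} if $Z\to Z^\perp$ is an isomorphism. Equivalently:
\begin{itemize}
\item[(L1)] $j(Z)$ is the kernel of $X\to\widehat{Z_0}$;
\item[(L2)] the pairing $\langle\cdot,\cdot\rangle:\ker(j)\times Z\to\G_m$, which compares the above trivialization with the obvious one, identifies $\ker(j)$ with $\pi_0(Z)^*$.
\end{itemize}
These conditions spell out the quasi-isomorphism of \cite[Def.\ 2.2.2]{P1} on cohomology. They imply $\dim Z=\dim X/2$, and they are preserved by products. The pair is {\it Lagrangian} if in addition $Z$ is an abelian subvariety of $X$.

For $X=X_A$ the functors $\tau_z=\beta_z\ot T_{j(z)}$ satisfy $\tau_z\tau_{z'}\simeq\tau_{z+z'}$. A {\it $(Z,\beta)$-invariant object} is an object $F\in D^b(A)$ with an isomorphism $\phi_z:F\to\tau_zF$ in $D^b(Z\times A)$ such that
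\begin{equation}\label{cocycle-eq}
\phi_{z+z'}=\tau_z(\phi_{z'})\circ\phi_z.
\end{equation}
These objects form a category $D^b(A)^{(Z,\beta)}$. We use the following existence theorem.

\begin{thm}[{\cite[Thm.\ 2.4.5]{P1}}]\label{P-thm}
For a generalized Lagrangian pair $(Z,\beta)$ for $X_A$ there is an invariant coherent sheaf $S_{Z,\beta}$ such that all invariant coherent sheaves are direct sums of its copies. One has $\dim\End_{D^b(A)}(S_{Z,\beta})=|\pi_0(Z)|$.
\end{thm}

We call $S_{Z,\beta}$ a {\it gLI-sheaf}, and an {\it LI-sheaf} if the pair is Lagrangian. Thus, an LI-sheaf has only scalar endomorphisms. We denote by $c(Z)$ the codimension of the image of the projection $p_A:Z\to A$.

A {\it g-Lag-correspondence} from $X_A$ to $X_B$ is a generalized Lagrangian pair $(L,\alpha)$ for $(X_A\times X_B,\BB_A^{-1}\boxtimes\BB_B)$. This ess-abelian variety is identified with $X_{A\times B}$ by $(a,\xi,b,\eta)\mapsto((a,b),(-\xi,\eta))$. So we get a {\it gLI-kernel} $S_{L,\alpha}$ on $A\times B$ and a functor $\Phi_{L,\alpha}$, and $c(L)$ is a codimension in $A\times B$. For a Lagrangian pair we speak of an {\it LI-kernel} and an {\it LI-functor}.

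\subsection{Cancellation}\label{cancel-sec}

The category $D^b(A)$ is idempotent complete with finite-dimensional $\Hom$-spaces, so the Krull--Schmidt theorem holds in it. Its split Grothendieck group is therefore a free $\Z[t^{\pm1}]$-module, where $t$ acts as $[-1]$. A basis is formed by the indecomposable objects up to shift, and we represent shifts of sheaves by sheaves. The class $[F]$ determines $F$ up to isomorphism. For a rational function $r$ we set $\bar r(t)=r(t^{-1})$.

\begin{lem}\label{cancel-lem}
Let $S\ne0$ be a coherent sheaf on $A$, and let $K\in D^b(A)$. If $K^\vee\boxtimes K\simeq V_e^*\ot V_e\ot(S^\vee\boxtimes S)$, then $K\simeq V_e\ot S[\lambda]$ for some $\lambda\in\Z$.
\end{lem}

\begin{proof}
Pick a closed point $u$ in the support of $S$. Let $P_K$ and $P_S\neq0$ be the Poincar\'e polynomials of $K_u$ and $S_u$. Put $r=P_K/P_S$ and $P=(1+t)^e$. Restriction to $(u,u)$ gives $r\bar r=P\bar P$. Restriction to $\{u\}\times A$ gives $\bar r[K]=P\bar P[S]$, so $[K]=r[S]$. The coordinates of $[S]$ are nonnegative integers. Hence $r$ is a Laurent polynomial with nonnegative rational coefficients. The equation $r\bar r=P\bar P$ shows that $r$ has no nonzero root other than $-1$, and then that $r=t^{-\lambda}P$.
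\end{proof}

\subsection{Two splitting lemmas}

In the first lemma the push-forward is essential. For nonreduced $Y$ the complex $\delta^*k(0)$ need not split on $Y$ itself.

\begin{lem}\label{pull-lem}
Let $\delta:Y\to X$ and $f:Y\to X'$ be homomorphisms from a group scheme to abelian varieties. Put $Z=\ker\delta$ and $e=\dim X/\delta(Y)$. Then for every line bundle $\LL$ on $Y$,
$$f_*(\LL\ot\delta^*k(0))\simeq V_e^*\ot f_*(\LL|_Z).$$
\end{lem}

\begin{proof}
We first embed $Y$ in an abelian variety. For $n=|\pi_0(Y)|$ we have $Y=Y_0+Y[n]$. The finite group scheme $Y[n]$ embeds in an abelian variety $P_1$ by \cite[Thm.\ 3.1.1]{BBM}. Hence $Y$ embeds in $P=(Y_0\times P_1)/Y_0[n]$. Replacing $P$ by $P\times X\times X'$, we get an embedding $\iota:Y\to P$ such that $\delta$ and $f$ extend to $P$. It suffices to prove the assertion for $f=\iota$.

Suppose that $\LL$ is trivial. The quotient map $\pi:P\to P/Y$ is flat, so
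$$\iota_*\delta^*k(0)\simeq h^*k(0),\qquad h=(\pi,\delta):P\to P/Y\times X.$$
The kernel of $h$ is $Z$, and $h(P)$ is an abelian subvariety of codimension $e$. Take local coordinates at zero of which the first $e$ cut out $h(P)$. Their Koszul complex shows that $k(0)$ restricts to $V_e^*\ot k(0)$ on $h(P)$. Since $P\to h(P)$ is flat, $h^*k(0)\simeq V_e^*\ot\OO_Z$.

It remains to show that for $F\in D^b(Y)$ the isomorphism class of $\iota_*(\LL\ot F)$ depends only on that of $\iota_*F$. Let $R$ be the completion of $\OO_{P/Y_0}$ along the finite subscheme $\pi_0(Y)$, and let $P'=P\times_{P/Y_0}\Spec R$. The map $\nu:P'\to P$ is flat and affine, and $\nu^{-1}(Y)\simeq Y$. The $Y_0$-torsor $P'\to\Spec R$ is trivial by smoothness. Since the Picard scheme of $Y_0$ is smooth, $\LL$ extends from $Y_0\times\pi_0(Y)$ to a line bundle $\LL'$ on $P'\simeq Y_0\times\Spec R$. Flat base change and the projection formula now give
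$$\iota_*(\LL\ot F)\simeq\nu_*(\LL'\ot\nu^*\iota_*F).\qedhere$$
\end{proof}

\begin{lem}\label{push-lem}
Let $E$ be an abelian subvariety of dimension $e$ in a group scheme $Z$, and let $\pi:Z\to Z/E$ be the projection. Let $\gamma$ be a line bundle on $Z$ with $\Lambda(\gamma)|_{Z\times E}$ trivial. If $\gamma|_E$ is nontrivial, then $\pi_*\gamma=0$. Otherwise $\gamma\simeq\pi^*\ov\gamma$ for a line bundle $\ov\gamma$, and $\pi_*\gamma\simeq V_e\ot\ov\gamma$.
\end{lem}

\begin{proof}
We have $\gamma|_E\in\Pic^0(E)$, and flat base change gives $\pi^*\pi_*\gamma\simeq\gamma\ot H^*(E,\gamma|_E)$. This vanishes if $\gamma|_E$ is nontrivial. If $\gamma|_E$ is trivial, the same base change shows that $\ov\gamma=R^0\pi_*\gamma$ is a line bundle with $\pi^*\ov\gamma\simeq\gamma$.

It remains to see that $\pi_*\OO_Z\simeq V_e\ot\OO$. Writing $Z\simeq Z_0\times\pi_0(Z)$, we may assume $Z=Z_0$. Then $\hat Z\to\hat E$ is smooth and surjective, so $H^1(Z,\OO)\to H^1(E,\OO)$ is surjective. Taking exterior powers, we see that $H^*(Z,\OO)\to H^*(E,\OO)$ is surjective. A graded section of this map gives a morphism $V_e\ot\OO\to\pi_*\OO_Z$. Translations act trivially on $H^*(Z,\OO)$, so it is an isomorphism on every fiber.
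\end{proof}

\subsection{Signature of a line bundle}

Let $\LL$ be a line bundle on a group scheme $J$ such that $\Lambda(\LL)$ admits a biextension structure. Let $J'=\ker(\phi)_0$, where $\phi:J_0\to\widehat{J_0}$ is the homomorphism associated with $\LL|_{J_0}$. The N\'eron--Severi class of $\LL|_{J_0}$ comes from a nondegenerate class on $J_0/J'$. Let $i$ be the index of that class \cite[Sec.\ 16]{Mum}, and set
$$\sgn(\LL)=\dim(J_0/J')-2i.$$
This number depends only on $\Lambda(\LL)$, and $\sgn(\LL^{-1})=-\sgn(\LL)$. Over $\mathbb C$ it is the signature of the Hermitian form of $\LL|_{J_0}$.

A nonzero $V\in D^b(k)$ has {\it amplitude} $[r,s]$ if $r$ and $s$ are its lowest and highest degrees. We then put $\mu(V)=r+s$. Clearly $\mu(V\ot V')=\mu(V)+\mu(V')$ and $\mu(V^*)=-\mu(V)$.

\begin{lem}\label{sgn-lem}
If $H^*(J,\LL)\ne0$, then it has amplitude $[i,i+\dim J']$. In particular, $\mu(H^*(J,\LL))=\dim J-\sgn(\LL)$.
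\end{lem}

\begin{proof}
For $J=J_0$ this is due to Kempf \cite{Ke}. It follows from Lemma \ref{push-lem} and the index theorem on $J_0/J'$. In general, a composition series of $\OO_{\pi_0(J)}$ gives a filtration of $\LL$ with quotients $\LL|_{x+J_0}$, $x\in J(k)$. After translation to $J_0$ these are all algebraically equivalent to $\LL|_{J_0}$. So the cohomology of each quotient is zero or has the stated amplitude. By the long exact sequence, an extension of two complexes of amplitude $[r,s]$ again has amplitude $[r,s]$.
\end{proof}

\section{Invariants of a generalized Lagrangian}\label{inv-sec}

In this section $g=\dim A$ and, except in Corollary \ref{inv-cor}, $X=X_A$. We fix a generalized Lagrangian pair $(j:Z\to X,\beta)$ and put $S=S_{Z,\beta}$.

\subsection{Matrix coefficients}

Up to signs, the following functor is the one of \cite[Def.\ 2.6]{Or}:
$$\bT:D^b(X)\to D^b(A\times A),\qquad \bT(G)_{u,v}=\int_{\xi\in\hat A}G_{(u-v,\xi)}\ot\PP_{v,\xi}.$$
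It is a partial Fourier transform followed by a change of coordinates, so it is an equivalence \cite{Mu2}. For $F\in D^b(A)$ we have, functorially in $G$ and $F$,
$$G*F:=\Phi_{\bT(G)}(F)\simeq\int_{x\in X}G_x\ot T_xF.$$
Define the {\it matrix coefficient} $W(F,F')=\bT^{-1}(F^\vee\boxtimes F')$, and put $W(F)=W(F,F)$. By Fourier inversion, for $x=(a,\xi)$,
\begin{equation}\label{W-eq}
W(F,F')_x\simeq\int_{v\in A}F^\vee_{v+a}\ot F'_v\ot\PP^{-1}_{v,\xi}[g]\simeq R\Hom(T_xF,F')[g].
\end{equation}
The kernel $S^\vee\boxtimes S$ represents the functor $F\mapsto\Hom^*(S,F)\ot S$. Adjunction gives a bijection, natural in $G$,
\begin{equation}\label{adj-eq}
\Hom(W(S),G)=\Hom(S^\vee\boxtimes S,\bT(G))\simeq\Hom(S,G*S).
\end{equation}
It evaluates a morphism of kernels on $S$ and restricts the result to $\id_S\ot S$.

Put $\Av(F)=(j_*\beta)*F=\int_{z\in Z}\tau_zF$. For an invariant object $F$, let $\epsilon_F:F\to\Av(F)$ be adjoint to $\phi$. Let $\theta:W(S)\to j_*\beta$ correspond to $\epsilon_S$ under \eqref{adj-eq}.

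\begin{thm}\label{W-thm}
The morphism $\theta:W(S_{Z,\beta})\to j_*\beta$ is an isomorphism. Hence, for every $F\in D^b(A)$ there is an isomorphism
\begin{equation}\label{Av-eq}
\Hom^*(S,F)\ot S\simeq\Av(F)
\end{equation}
whose restriction to $f\ot S$ is $\Av(f)\circ\epsilon_S$.
\end{thm}

\begin{proof}
Put $G=W(S)$, $H=j(Z)$ and $\Gamma=\ker j$.

{\it Step 1: $G$ is a coherent $\OO_H$-module in degree zero.} Apply $\tau_z$, $z\in Z_0$, to both arguments of $R\Hom$ in \eqref{W-eq}. Since $\tau_zS\simeq S$ and $\tau_zT_x\simeq\EE_{j(z),x}\ot T_x\tau_z$, we get $G_x\simeq\EE_{x,j(z)}\ot G_x$ on $X\times Z_0$. The map $X\to\widehat{Z_0}$ is flat with kernel $H$, by (L1). So the push-forward of $\EE_{x,j(z)}$ to $X$ is $\OO_H[-g]$, and
$$V_g\ot G\simeq G\ot\OO_H[-g].$$
Thus the cohomology sheaves of $G$ are $\OO_H$-modules. By \eqref{W-eq} the fibers of $G$ lie in degrees $[-g,0]$. Hence $G$ lies in degrees $\le0$ and $G^\vee$ in degrees $\le g$. The support of $G^\vee$ has codimension at least $g$, so $G=G^{\vee\vee}$ lies in degrees $\ge0$.

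{\it Step 2: $\theta$ is surjective.} Let $x\in H(k)$. By naturality of \eqref{adj-eq}, the map obtained by applying $\Hom(-,k(x))$ to $\theta$ is the contraction
$$H^0(j^{-1}(x),\beta)^*\to\Hom(S,T_xS)$$
with $\phi|_{j^{-1}(x)}\in H^0(j^{-1}(x),\beta)\ot\Hom(S,T_xS)$. We must show that it is injective. Choose $z_0\in Z(k)$ over $x$. By \eqref{cocycle-eq}, the map $\phi_{\kappa+z_0}$, $\kappa\in\Gamma$, is $\phi_\kappa$ followed by the fixed isomorphism $\phi_{z_0}$. So we may assume $x=0$.

Let $V\subset H^0(\Gamma,\beta)$ be the smallest subspace with $\phi|_\Gamma\in V\ot\End(S)$. We need to prove $V=H^0(\Gamma,\beta)$. The rule $f\mapsto\phi_z^{-1}\circ\tau_z(f)\circ\phi_z$ defines a linear map
$$\sigma:\End(S)\to\End(S)\ot H^0(Z,\OO).$$
Compare \eqref{cocycle-eq} for $z+\kappa$ and for $\kappa+z$. The two identifications of $\beta_\kappa\ot\tau_z$ with $\tau_{z+\kappa}$ differ by $\langle\kappa,z\rangle^{\pm1}$. Therefore
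$$(\id\ot\sigma)(\phi|_\Gamma)=\langle\cdot,\cdot\rangle^{\pm1}\cdot\phi|_\Gamma
\quad\text{in } H^0(\Gamma,\beta)\ot\End(S)\ot H^0(Z,\OO).$$
The left side lies in $V\ot\End(S)\ot H^0(Z,\OO)$. By (L2), contracting $\langle\cdot,\cdot\rangle^{\pm1}$ with linear forms on $H^0(Z,\OO)$ produces all functions on $\Gamma$. Hence $V$ is an $\OO(\Gamma)$-submodule. Its elements have no common zero, because $\phi_\kappa\ne0$ for $\kappa\in\Gamma(k)$. By Nakayama's lemma, $V=H^0(\Gamma,\beta)$.

{\it Step 3.} For $x\in H(k)$ we have $T_xS\simeq S$. So, by Theorem \ref{P-thm} and (L2),
$$\dim\Hom(G,k(x))=\dim\End(S)=|\pi_0(Z)|=|\Gamma|.$$
Thus the $\OO_H$-module $G$ is locally generated by $|\Gamma|$ elements. It surjects onto $j_*\beta$, which is locally free of rank $|\Gamma|$ over $\OO_H$. Hence $\theta$ is an isomorphism. The morphism of functors induced by $\bT(\theta)$ is \eqref{Av-eq}, and its description follows from naturality in $F$.
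\end{proof}

\begin{cor}\label{fiber-cor}
Let $u$ be a closed point in the support of $S$, and define $\rho:Z\to A$ by $\rho(z)=u-p_A(z)$. Then $S_u^*\ot S\simeq\rho_*\LL$ for a line bundle $\LL$ on $Z$ with $\Lambda(\LL)\simeq\Lambda(\beta)^{-1}$. The derived fiber $S_u$ has amplitude $[-c(Z),0]$.
\end{cor}

\begin{proof}
Restrict $S^\vee\boxtimes S\simeq\bT(j_*\beta)$ to $\{u\}\times A$. This gives the required isomorphism with $\LL_z=\beta_z\ot\PP_{u-p_A(z),p_{\hat A}(z)}$. We have $\Lambda(\LL)_{z,z'}\simeq\BB_{j(z'),j(z)}^{-1}\simeq\Lambda(\beta)^{-1}_{z,z'}$. Taking the fiber at $u$ and using Lemma \ref{pull-lem}, we get
$$S_u^*\ot S_u\simeq H^*(Z,\LL\ot p_A^*k(0))\simeq V_{c(Z)}^*\ot H^*(\ker p_A,\LL).$$
The group scheme $\ker p_A$ has dimension $c(Z)$, and $\Lambda(\LL)$ is trivial on its square. By Lemma \ref{sgn-lem} the right side has amplitude $[-c(Z),c(Z)]$. Since the highest degree of $S_u$ is zero, its lowest degree is $-c(Z)$.
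\end{proof}

\subsection{The category of invariants}

\begin{thm}\label{inv-thm}
The functor $V\mapsto V\ot S_{Z,\beta}$ is an equivalence $D^b(k)\to D^b(A)^{(Z,\beta)}$.
\end{thm}

\begin{proof}
Put $\CC=D^b(A)^{(Z,\beta)}$. Translation on $Z$ makes $\Av(F)$ an invariant object. The resulting functor $\Av:D^b(A)\to\CC$ is right adjoint to the forgetful functor, with unit $\epsilon$. This is the usual consequence of flat base change (see \cite[Sec.\ 2]{El}). The description of \eqref{Av-eq} shows that it is an isomorphism in $\CC$. Hence
$$\Hom^*(S,S)\simeq\Hom^*_\CC(S,\Av(S))\simeq\Hom^*(S,S)\ot\Hom^*_\CC(S,S).$$
Thus $\Hom^*_\CC(S,S)=k$, and our functor is fully faithful.

Let $F\in\CC$, and consider the morphism in $\CC$
$$d=\Av(\epsilon_F)-\epsilon_{\Av(F)}:\Av(F)\to\Av(\Av(F)).$$
As for any adjunction, the counit splits this fork in $D^b(A)$. So $\epsilon_F$ is a kernel of $d$ in $D^b(A)$. By \eqref{Av-eq} and full faithfulness, $d=d_0\ot\id_S$ for a map $d_0$ of graded vector spaces. Hence the direct summand $\ker(d_0)\ot S$ of $\Av(F)$ is also a kernel of $d$ in $D^b(A)$. The composite of $\epsilon_F$ with a projection onto this summand is therefore an isomorphism $F\to\ker(d_0)\ot S$ in $\CC$.
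\end{proof}

Now let $(X,\BB)$ be any ess-abelian variety, with a Lagrangian pair $(Y,\alpha)$ and a generalized Lagrangian pair $(Z,\beta)$. The category $\FF(Y,\alpha)^{(Z,\beta)}$ of \cite[Sec.\ 2.4]{P1} consists of objects $F\in D^b(X)$ with two commuting equivariant structures
$$F_{x+y}\simeq\alpha_y^{-1}\ot\BB_{y,x}^{-1}\ot F_x,\qquad F_{x+j(z)}\simeq\beta_z^{-1}\ot\BB_{x,j(z)}^{-1}\ot F_x.$$

\begin{cor}\label{inv-cor}
There is always an equivalence $D^b(k)\simeq\FF(Y,\alpha)^{(Z,\beta)}$ sending $k$ to a coherent sheaf.
\end{cor}

\begin{proof}
Define $\psi:X\times X\to X\times\hat X$ by $\psi(x_1,x_2)=(x_1+x_2,\xi)$, where $\PP_{x,\xi}=\BB_{x_1,x}\ot\BB_{x,x_2}$. It is an isomorphism, since $\psi(-x,x)=(0,\EE_{\cdot,x})$. The standard biextension of $X\times\hat X$ pulls back to
$$\BB_{x_1',x_1}\ot\BB_{x_2,x_2'}\ot\Lambda(\BB)_{(x_1,x_2),(x_1',x_2')},$$
where in the last factor $\BB$ is viewed as a line bundle on the group $X\times X$. The corresponding skew form is $\EE^{-1}\boxtimes\EE$. So $Y\times Z$, with the line bundle $\gamma_{y,z}=\alpha_y\ot\beta_z\ot\BB_{y,j(z)}$, is a generalized Lagrangian pair for $X\times\hat X$. A $(Y\times Z,\gamma)$-invariance structure on $F\in D^b(X)$ is the same as a pair of commuting structures as above. Now apply Theorem \ref{inv-thm} to the abelian variety $X$.
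\end{proof}

\subsection{Indecomposable summands}

The abelian subvariety $L=j(Z_0)\subset X_A$ extends to a Lagrangian pair $(L,\alpha)$, by \cite[Ex.\ 2.2.4, Lem.\ 2.2.5]{P1}. Since $\hat L\to\widehat{Z_0}$ is surjective, we can choose $\alpha$ with $j^*\alpha\simeq\beta$ on $Z_0$. Each $T_xS_{L,\alpha}$, $x\in X(k)$, is again an LI-sheaf for $L$ \cite[Lem.\ 2.4.2]{P1}. Put $\Pi=j(Z)/L$, choose a section $s:\Pi\to j(Z)$ in the category of schemes, and set
$$\wt S=\int_{\varpi\in\Pi}T_{s(\varpi)}S_{L,\alpha}.$$
This sheaf is an iterated extension of $|\Pi|$ sheaves of the form $T_xS_{L,\alpha}$. For reduced $\Pi$ the isomorphism below is \cite[Prop.\ 2.4.7(ii)]{P1}.

\begin{thm}\label{KS-thm}
The number $N_Z=(|\pi_0(Z)|/|\Pi|)^{1/2}$ is an integer, and
$$S_{Z,\beta}\simeq\wt S^{\oplus N_Z},\qquad \End(\wt S)\simeq\OO(\Pi).$$
Thus $S_{Z,\beta}$ has one indecomposable summand for each $\varpi\in\Pi(k)$, with multiplicity $N_Z$ and endomorphism ring $\OO_{\Pi,\varpi}$. If $j(Z)$ is reduced, all these summands are LI-sheaves. Otherwise none of them is.
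\end{thm}

\begin{proof}
Put $S_L=S_{L,\alpha}$ and $n=|\pi_0(Z)|/|\Pi|$. Choose a section $s':\pi_0(Z)\to Z$. The sheaf $S_L$ is invariant under $\tau_z$ for $z\in Z_0$, and line bundles on a finite scheme are trivial. Hence
$$\Av(S_L)\simeq V_g\ot\int_{y\in\pi_0(Z)}T_{js'(y)}S_L.$$
Let $y\mapsto\bar y$ denote the map $\pi_0(Z)\to\Pi$, which is finite and free of degree $n$. The points $js'(y)$ and $s(\bar y)$ differ by a $\pi_0(Z)$-valued point of $L$. So the integral is $\wt S^{\oplus n}$. Taking cohomology in degree zero in \eqref{Av-eq}, we obtain
$$S^{\oplus v}\simeq\wt S^{\oplus n},\qquad v=\dim\Hom(S,S_L).$$

For a sheaf on $X$ with $g$-dimensional support, let $\ell$ be the sum of its lengths along the $g$-dimensional components. By Theorem \ref{W-thm},
$$\ell(W(S))=|\ker j|\cdot|\Pi|=n|\Pi|^2.$$
By the same theorem and \eqref{W-eq}, each $W(T_xS_L,T_{x'}S_L)$ is a line bundle on a translate of $L$. Hence $W(\wt S)$ is a sheaf with $\ell=|\Pi|^2$. It follows that $v^2n=n^2$. So $v=N_Z$, and $S\simeq\wt S^{\oplus v}$ by Krull--Schmidt.

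The family $T_{s(\varpi)}S_L$ is flat over $\Pi$ with nonzero fibers. So $\OO(\Pi)$ acts faithfully on $\wt S$. Since $\dim\End(\wt S)=|\pi_0(Z)|/n=|\Pi|$, we get $\End(\wt S)=\OO(\Pi)$. If $j(Z)$ is reduced, the summands are the sheaves $T_{s(\varpi)}S_L$. Otherwise $\Pi$ is nonreduced at every point, and every summand has nonscalar endomorphisms.
\end{proof}

\section{Composition of LI-functors}\label{comp-sec}

\subsection{Composition of arbitrary correspondences}\label{corr-sec}

Let $(L,\alpha)$ be a g-Lag-correspondence from $X_A$ to $X_B$, and $(M,\beta)$ one from $X_B$ to $X_C$. Put $Y=L\times M$. Let $X'=X_A\times X_C$, with the biextension $\BB'=\BB_A^{-1}\boxtimes\BB_C$ and skew form $\EE'$. Let $f:Y\to X'$ be the projection, and let $\delta:Y\to X_B$ be the difference of the two projections. Set
$$Z=\ker\delta=L\times_{X_B}M,\qquad \gamma=(\alpha\boxtimes\beta)|_Z,\qquad E=\ker(f|_Z)_0.$$
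On $Z$ the two copies of $\BB_B$ cancel, so $\Lambda(\gamma)\simeq(f\times f)^*\BB'$. In particular, $\Lambda(\gamma)$ is trivial on $Z\times E$. We call $E$ the {\it excess variety}, and put $e=\dim E$ and $\ov Z=Z/E$.

\begin{prop}\label{corr-prop}
(i) The variety $E$ is dual to $X_B/\delta(Y)$.

(ii) If $\gamma|_E$ is trivial, then $(Z,\gamma)$ descends to a g-Lag-correspondence $(\ov Z,\ov\gamma)$ from $X_A$ to $X_C$.
\end{prop}

\begin{proof}
The pair $(Y,\alpha\boxtimes\beta)$ is generalized Lagrangian for $X_A\times X_B\times X_B\times X_C$. The subgroup $Z$ is the preimage of the subvariety of points $(x_A,u,u,x_C)$. So the isomorphism $Y\simeq Y^\perp$ identifies $Z$ with the sheaf of triples $(x,u,s)$, where $x\in X'$, $u\in X_B$, and $s$ is a splitting of the extension
\begin{equation}\label{triple-eq}
\EE'_{x,f(\cdot)}\ot(\EE_B)_{u,\delta(\cdot)}
\end{equation}
of $Y$ by $\G_m$. Form $Z^\perp$ with respect to $f:Z\to X'$. Then the map $Z\to Z^\perp$ is $(x,u,s)\mapsto(x,s|_Z)$.

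This map is surjective. Indeed, let $(x,s')\in Z^\perp$. The splitting $s'$ descends $\EE'_{x,f(\cdot)}$ to an extension of $I=\delta(Y)\simeq Y/Z$. Locally, an extension of $I$ by $\G_m$ is determined up to isomorphism by its restriction to $I_0$. The map $X_B\to\widehat{I_0}$ is surjective. So our extension is locally isomorphic to $(\EE_B)_{-u,\cdot}|_I$ for some $u$. Such an isomorphism gives a splitting $s$ of \eqref{triple-eq} with $s|_Z=s'$.

A point of the kernel is a point $u\in X_B$ with a splitting of $(\EE_B)_{u,\cdot}$ over $I$. Since $X_B\simeq\widehat{X_B}$, this is the same as an extension of $X_B/I$ by $\G_m$. Thus the kernel is the abelian variety $\widehat{X_B/I}$. It lies in $\ker(f|_Z)$, with finite quotient by \eqref{perp-eq}. So it equals $E$. This proves (i) and shows that $\ov Z\simeq Z^\perp$.

If $\gamma|_E$ is trivial, then $\gamma$ descends to $\ov\gamma$ by Lemma \ref{push-lem}. Pull-back along $Z^n\to\ov Z^n$ is fully faithful on line bundles, also after base change. Hence the isomorphism $\Lambda(\gamma)\simeq(f\times f)^*\BB'$ descends, with its compatibilities. Splittings descend as well, so $\ov Z^\perp=Z^\perp\simeq\ov Z$.
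\end{proof}

\subsection{Convolution of kernels}

For $K\in D^b(A\times B)$ we view $W(K)$ as a kernel on $X_A\times X_B$. For equivalences the next lemma is implicit in \cite[Sec.\ 2]{Or}.

\begin{lem}\label{mult-lem}
For $K\in D^b(A\times B)$ and $K'\in D^b(B\times C)$ one has
$$W(K\circ_BK')\simeq W(K)\circ_{X_B}W(K').$$
\end{lem}

\begin{proof}
By \eqref{W-eq}, the right side at $(a,\xi,c,\zeta)$ is the shift by $\dim A+2\dim B+\dim C$ of
$$\int_{b,\eta,u,v,v',w}K^\vee_{u+a,v+b}\ot K_{u,v}\ot K'^\vee_{v'+b,w+c}\ot K'_{v',w}\ot\PP_{u,\xi}\ot\PP_{v'-v,\eta}\ot\PP^{-1}_{w,\zeta}.$$
Integration over $\eta$ imposes $v'=v$ and shifts by $-\dim B$. Replace the variable $b$ by $v''=v+b$. The integral over $v$ is $(K\circ_BK')_{u,w}$, and the integral over $v''$ is $(K^\vee\circ_BK'^\vee)_{u+a,w+c}$. By Grothendieck duality, $K^\vee\circ_BK'^\vee[\dim B]\simeq(K\circ_BK')^\vee$. We arrive at formula \eqref{W-eq} for $W(K\circ_BK')$.
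\end{proof}

To describe the shift we need one more group scheme. Let $J$ be the kernel of
$$\delta':L\times M\to A\times B\times C,\qquad (l,m)\mapsto(p_A(l),\,p_B(l)-p_B(m),\,p_C(m)).$$

\begin{thm}\label{main-thm}
Let $(L,\alpha)$ and $(M,\beta)$ be arbitrary g-Lag-correspondences from $X_A$ to $X_B$ and from $X_B$ to $X_C$, and keep the notation of Sec.\ \ref{corr-sec}. If $\gamma|_E$ is nontrivial, then $S_{L,\alpha}\circ_BS_{M,\beta}=0$. If $\gamma|_E$ is trivial, then
\begin{equation}\label{main-eq}
S_{L,\alpha}\circ_BS_{M,\beta}\simeq\bigoplus_{i=0}^eS_{\ov Z,\ov\gamma}^{\oplus\binom ei}[\lambda-i],
\end{equation}
and so $\Phi_{M,\beta}\circ\Phi_{L,\alpha}\simeq H^*(E,\OO)\ot\Phi_{\ov Z,\ov\gamma}[\lambda]$. The integer $\lambda$ is given by
\begin{equation}\label{shift-eq}
2\lambda=c(L)+c(M)-c(\ov Z)+e-\dim B-\sgn\bigl((\alpha\boxtimes\beta)|_J\bigr).
\end{equation}
\end{thm}

\begin{proof}
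Put $K=S_{L,\alpha}\circ_BS_{M,\beta}$. By Theorem \ref{W-thm} and Lemma \ref{mult-lem}, $W(K)$ is the convolution over $X_B$ of the push-forwards of $\alpha$ and $\beta$. The structure sheaf of the diagonal in $X_B\times X_B$ is the pull-back of $k(0)$ under the difference map. So the projection formula, Lemma \ref{pull-lem} and Proposition \ref{corr-prop}(i) give
$$W(K)\simeq f_*\bigl((\alpha\boxtimes\beta)\ot\delta^*k(0)\bigr)\simeq V_e^*\ot f_*\gamma.$$
Now apply Lemma \ref{push-lem} to $Z\to\ov Z$. If $\gamma|_E$ is nontrivial, then $W(K)=0$, and hence $K=0$. Otherwise Proposition \ref{corr-prop}(ii) lets us apply Theorem \ref{W-thm} to $(\ov Z,\ov\gamma)$, and we get
$$W(K)\simeq V_e^*\ot V_e\ot W(S_{\ov Z,\ov\gamma}).$$
Applying $\bT$ and Lemma \ref{cancel-lem}, we obtain \eqref{main-eq} for some $\lambda$.

To find $\lambda$, take a closed point $(u,w)$ in the support of $K$. There is $v\in B(k)$ such that the fibers $V_L=(S_{L,\alpha})_{u,v}$ and $V_M=(S_{M,\beta})_{v,w}$ are nonzero. By Corollary \ref{fiber-cor}, $V_L^*\ot S_{L,\alpha}$ is the push-forward of a line bundle on $L$ along $l\mapsto(u-p_A(l),v-p_B(l))$. The same holds for $M$, with $(v,w)$ in place of $(u,v)$. Let $\LL$ be the exterior product of these two line bundles, so that $\Lambda(\LL)\simeq\Lambda(\alpha\boxtimes\beta)^{-1}$. The projection formula and Lemma \ref{pull-lem} give
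$$V_L^*\ot V_M^*\ot K_{u,w}\simeq H^*(Y,\LL\ot\delta'^*k(0))\simeq V_{e'}^*\ot H^*(J,\LL|_J),$$
where $e'$ is the dimension of the cokernel of $\delta'$. Since $\dim Y=\dim A+2\dim B+\dim C$, we have $e'=\dim J-\dim B$.

We compute $\mu$ of both sides. By Corollary \ref{fiber-cor} and \eqref{main-eq}, the left side gives
$$c(L)+c(M)-c(\ov Z)+e-2\lambda.$$
By Lemma \ref{sgn-lem}, the right side gives
$$-e'+\dim J-\sgn(\LL|_J)=\dim B+\sgn\bigl((\alpha\boxtimes\beta)|_J\bigr).$$
This proves \eqref{shift-eq}.
\end{proof}

Together with Theorem \ref{KS-thm}, this gives all indecomposable summands of the convolution and their multiplicities.

\begin{cor}\label{split-cor}
A nonzero composition $\Phi_{M,\beta}\circ\Phi_{L,\alpha}$ is a finite direct sum of shifts of LI-functors if and only if the image of $L\times_{X_B}M$ in $X_A\times X_C$ is reduced. In characteristic zero, finite direct sums of shifts of LI-functors are therefore closed under composition.
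\end{cor}

\begin{proof}
For kernels this follows from Theorems \ref{main-thm} and \ref{KS-thm}. It passes to functors because the cohomology sheaves of a kernel are determined by its functor \cite{CS}.
\end{proof}

The next corollary extends the dimension count of \cite[Cor.\ 3.2.12]{P1} to non-transversal pairs and gives the degrees.

\begin{cor}
Let $(L,\alpha)$ and $(M,\beta)$ be generalized Lagrangian pairs for $X_A$. Put $Z=L\times_{X_A}M$ and $e=\dim Z$. If $\alpha^{-1}\boxtimes\beta$ is nontrivial on $Z_0$, then $\Ext^*(S_{L,\alpha},S_{M,\beta})=0$. Otherwise, for all $i\in\Z$,
$$\dim\Ext^{d+i}(S_{L,\alpha},S_{M,\beta})=\binom ei|\pi_0(Z)|^{1/2},$$
where $2d=\dim A-e+c(L)-c(M)+\sgn\bigl((\alpha^{-1}\boxtimes\beta)|_{L\times_AM}\bigr)$.
\end{cor}

\begin{proof}
View $(M,\beta)$ as a correspondence from $0$ to $X_A$. View $(L,\alpha^{-1})$ as one from $X_A$ to $0$, with kernel $S'$. By \cite[Prop.\ 3.2.7]{P1}, $S_{L,\alpha}^\vee$ is a shift of $S'$. Corollary \ref{fiber-cor} shows that $S_{L,\alpha}^\vee\simeq S'[-c(L)]$. Apply Theorem \ref{main-thm} to $S_{M,\beta}\circ_AS'$, and put $d=c(L)-\lambda$. Here $E=Z_0$, and $S_{\ov Z,\ov\gamma}$ is a vector space of dimension $|\pi_0(Z)|^{1/2}$ by Theorem \ref{P-thm}.
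\end{proof}

\begin{exs}
1. A line bundle $\mathcal N$ on $B$ is the sheaf $S_{L,\alpha}$, where $L\simeq B$ is the graph of $-\phi_{\mathcal N}$ and $\alpha=\mathcal N^{-1}$. Take $A=C=0$ and $S_{M,\beta}=\OO_B$. Then $J\simeq B$, and Theorem \ref{main-thm} is Kempf's description of $H^*(B,\mathcal N)$. For nondegenerate $\mathcal N$ we get $\lambda=-i(\mathcal N)$. This example fixes the signs to be used when comparing \eqref{shift-eq} with \cite[Prop.\ 3.2.9]{P1}.

2. Pull-backs and push-forwards under homomorphisms are LI-functors \cite[Ex.\ 3.2.6]{P1}. An exterior product of gLI-sheaves is a gLI-sheaf, by Theorem \ref{P-thm}. So every such derived image of a gLI-sheaf, and every derived tensor product of gLI-sheaves, is zero or of the form $V_e\ot S[\lambda]$ with $S$ a gLI-sheaf.

3. In characteristic $p$, the composition $[p]^*\circ[p]_*$ has as its kernel the structure sheaf of $A\times_AA\simeq A\times A[p]$. For $A\ne0$ its indecomposable summands have nonscalar endomorphisms. So the last assertion of Corollary \ref{split-cor} fails for every $p$.
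\end{exs}

The decomposition also holds for twisted kernels. Let $\pi_A:A'\to A$ be a surjection of abelian varieties whose kernel is an abelian variety. Let $\vartheta_A$ be a $\G_m$-gerbe on $A$ with a trivialization over $A'$. The basic example is $X\to X/Y$ for a Lagrangian pair $(Y,\alpha)$ in an ess-abelian variety, where the twisted sheaves are the sheaves in the representation $\FF(Y,\alpha)$ of \cite[Sec.\ 2.3]{P1}. Fix such data for $A$, $B$ and $C$. Call a $\vartheta_A^{-1}\boxtimes\vartheta_B$-twisted coherent sheaf on $A\times B$ a {\it twisted gLI-kernel} if its pull-back to $A'\times B'$ is a gLI-kernel.

\begin{cor}
The convolution $K$ of two twisted gLI-kernels, on $A\times B$ and on $B\times C$, is zero or of the form $V_e\ot S[\lambda]$, where $S$ is a twisted gLI-kernel.
\end{cor}

\begin{proof}
Let $\pi=\pi_A\times\pi_C$ and $r=\dim\ker\pi_B$. By Lemma \ref{push-lem}, the convolution over $B'$ of the pulled-back kernels is $V_r\ot\pi^*K$. If $K\ne0$, Theorem \ref{main-thm} gives
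$$(1+t)^r[\pi^*K]=t^{-\lambda}(1+t)^{e'}[S']$$
for a gLI-kernel $S'$. So $e=e'-r\ge0$ and $\pi^*K\simeq V_e\ot S'[\lambda]$. The lowest cohomology sheaf $S$ of $K$ satisfies $\pi^*S\simeq S'$. Thus $K$ and $V_e\ot S[\lambda]$ have isomorphic pull-backs. The discussion of Sec.\ \ref{cancel-sec} applies to twisted sheaves too, and $\pi_*\pi^*$ multiplies classes by a power of $1+t$. Hence $K\simeq V_e\ot S[\lambda]$.
\end{proof}

\subsection{The central extension by $\Q^*$}

Let $U=U(X_A,\Q)$ be the group of symplectic automorphisms of $X_A$ up to isogeny. The graph $L(g)$ of $g\in U$ is a Lagrangian correspondence \cite[Ex.\ 3.1.2]{P1}. Let $q(g)$ be the degree of its first projection.

For $g_1,g_2\in U$ put $Z=L(g_2)\times_{X_A}L(g_1)$. Then $e=0$, and the image of $Z_0$ is $L(g_1g_2)$. By Theorems \ref{main-thm} and \ref{KS-thm}, in any characteristic the convolution of the corresponding kernels is, up to shift, an iterated extension of $N(g_1,g_2)=N_Z|\Pi|$ LI-kernels for $L(g_1g_2)$. By (L1), the isogeny $Z_0\to L(g_1g_2)$ has degree $|\Pi|$. Computing the degree of $Z\to X_A$ in two ways, we get
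\begin{equation}\label{N-eq}
N(g_1,g_2)^2=|\pi_0(Z)|\cdot|\Pi|=\frac{q(g_1)q(g_2)}{q(g_1g_2)}.
\end{equation}
So $N$ is a $2$-cocycle with values in $\Q^*$. In characteristic zero it is the cocycle of \cite[Thm.\ 3.3.4]{P1}.

For a simple abelian variety $A_1$, let $D=\End(A_1)\ot\Q$ have center $F$, with $[D:F]=d^2$. The field $F$ is totally real or CM, and
$$m(A_1)=\frac{2\dim A_1}{d\,[F:\Q]}$$
is an integer \cite[Sec.\ 19, 21]{Mum}. For a CM field $F$, choose $a\in F^*$ such that $a/\bar a$ generates the group of roots of unity in $F$. Let $\nu(F)$ be the class of $\Nm_{F/\Q}(a)$ modulo squares. It does not depend on the choice of $a$.

\begin{thm}\label{ext-thm}
The class of $N$ in $H^2(U(X_A,\Q),\Q^*)$ is nontrivial if and only if $A$ has a simple isogeny factor $A_1$ such that $m(A_1)$ is odd and either $F$ is totally real, or $F$ is CM and $\nu(F)\ne1$.
\end{thm}

\begin{proof}
We begin as in \cite[Prop.\ 3.3.6]{P1}. By \eqref{N-eq}, $q$ induces a homomorphism $\bar q:U\to\Q_{>0}/(\Q_{>0})^2$. The cocycle $N$ is the coboundary of $r:U\to\Q_{>0}$ exactly when $q/r^2$ is a homomorphism. So its class is trivial if and only if $\bar q$ lifts to a homomorphism $\rho:U\to\Q_{>0}$.

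Fix a polarization, with Rosati involution $a\mapsto a'$ on $R=\End(A)\ot\Q$. Then $U\subset\operatorname{GL}_2(R)$. It is generated by the matrices $h(a)=\operatorname{diag}(a,a'^{-1})$, $a\in R^*$, and by the upper and lower unipotent matrices $u^\pm(s)$, $s=s'$ \cite[proof of Lem.\ 1.3.5]{P2}. The latter form divisible groups, so they are killed by $\bar q$ and by every homomorphism $\rho:U\to\Q_{>0}$. For invertible $s=s'$ put $w(s)=u^+(s)u^-(-s^{-1})u^+(s)$. Then $h(s)=w(s)w(1)^{-1}$, so $\rho(h(s))=1$. For an isogeny $a\in\End(A)$ we have $L(h(a))=\{(x,\hat a\xi,ax,\xi)\}$. Hence $\bar q(h(a))$ is the class of $\deg a$, and this extends to all $a\in R^*$.

The group $U$ is a product indexed by the simple factors of $R$, and the lifting problem can be treated factor by factor. So assume $R=\operatorname{Mat}_n(D)$. By \cite[Sec.\ 19]{Mum},
$$\deg a=\Nm_{F/\Q}(\Nrd a)^m,\qquad m=m(A_1).$$
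If $m$ is even, then $\bar q$ is trivial. Let $m$ be odd. We use two facts on the reduced norm $\Nrd:R^*\to F^*$ (see \cite[Ch.\ 1]{PR}). Its kernel is the commutator subgroup. Its image contains all elements that are positive at every real place. By the first fact, $\rho\circ h=\rho'\circ\Nrd$ for a homomorphism $\rho'$ on $\Nrd(R^*)$. Let $F^+\subset F$ be the maximal totally real subfield. Its elements are symmetric, so $\rho'(x)^{nd}=\rho(h(x))=1$ for $x\in F^+\cap\Nrd(R^*)$. Thus $\rho'$ is trivial on these elements.

If $F$ is totally real, it follows that every $\rho$ is trivial. By weak approximation at a prime that splits completely, $F$ has a totally positive element whose norm is not a square. So $\bar q$ is nontrivial and has no lifting.

Let $F$ be CM. Then $\Nrd$ is surjective, and $x\mapsto x/\bar x$ identifies $F^*/(F^+)^*$ with $F^1=\{y:y\bar y=1\}$. The norm to $\Q$ induces a homomorphism $\chi:F^1\to\Q_{>0}/(\Q_{>0})^2$. A lifting $\rho$ of $\bar q$ gives a lifting $\rho'$ of $\chi$. Conversely, the reduced norm of $\operatorname{Mat}_2(R)$ maps $U$ to $F^1$, and $\bar q=\chi\circ\Nrd$, as one checks on generators. So $\bar q$ lifts if and only if $\chi$ does. Finally, $F^*$ modulo roots of unity is a free abelian group. Hence $F^1$ is the product of the roots of unity and a free abelian group. Therefore $\chi$ lifts to $\Q_{>0}$ exactly when it is trivial on the roots of unity, that is, when $\nu(F)=1$.
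\end{proof}

For example, $\nu(\Q(\sqrt{-1}))=2$, and $\nu(\Q(\sqrt{-n}))=n$ for square-free $n>1$. A supersingular elliptic curve has $F=\Q$ and $m=1$. So for an elliptic curve the extension splits if and only if the endomorphism ring is $\Z$.

\end{document}
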